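\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

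\title[A short proof of the upper tail rate for chemical distance]
{A short proof of the upper tail large deviation rate for chemical distance in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chemical distance $\cD$ is the graph distance on the open subgraph of supercritical bond percolation on $\Z^d$. For $d\ge3$ and small $\xi>0$, Dembin and Nakajima proved that the probability of $\{(1+\xi)\mu(x)n<\cD(0,nx)<\infty\}$ has an exponential rate, and they expressed this rate through the cost of space-time cut-points. We give a short proof of their theorem, including the existence of the rate function for cut-points. After closing a sublinear number of edges, a ball that ends at a cut-point consists of a geodesic with small pieces attached. Such a geodesic can be edited at will, and concatenating two balls reduces to an elementary lemma on self-avoiding paths.
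\end{abstract}

\maketitle

\section{Introduction and main results}

{\bf Bernoulli bond percolation}, which goes back to Broadbent and Hammersley \cite{BH}, is the random graph obtained by keeping each edge of $\Z^d$ independently with probability $p$. Above a critical value of $p$ this graph has an infinite component, whose connectivity properties are well understood \cite{Grimmett}. Its metric is a finer object. The graph distance, known as the {\bf chemical distance}, grows linearly at large scales, and the probability that it exceeds its typical value by a fixed proportion is exponentially small.

The exact exponential rate was found by Dembin and Nakajima \cite{DN}, for $d\geq3$ and a small excess. They showed that the deviation is produced by a corridor that starts at an endpoint and that every open path has to follow. The hard part of their work is to concatenate two corridors, because the exit of a corridor may be buried inside it. The purpose of this paper is to give a short proof of their theorem. The statements are theirs, and our contribution is the proof.

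\subsection{Chemical distance in Bernoulli percolation}
{\bf In the whole paper, $d\ge3$ and $p_c(d)<p<1$.} Under $\P$, the nearest-neighbour edges of $\Z^d$ are independently {\bf open} with probability $p$ and {\bf closed} otherwise. We write $\cC(u)$ for the open cluster of $u$ and $\sC_\infty$ for the almost surely unique infinite cluster. Let $\cD(u,v)\in[0,\infty]$ be the least number of edges in an open path from $u$ to $v$. A path attaining this minimum is a {\bf geodesic}. For $x\in\R^d$ we set $\cD(0,x):=\cD(0,\lfloor x\rfloor)$, where the integer part is taken coordinatewise.

\medskip
\paragraph{\bf Time constant}
By \cite{GM04,GM07}, there is a norm $\mu$ on $\R^d$, the {\bf time constant}, such that almost surely $\cD(0,nx)/n\to\mu(x)$ along the integers $n$ for which $\cD(0,nx)$ is finite.

\medskip
\paragraph{\bf Upper tail large deviations}
For $x\in\R^d\setminus\{0\}$ and $\xi>0$, the event of interest is
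\[
\cU_n:=\{(1+\xi)\mu(x)n<\cD(0,nx)<\infty\}.
\]
It is likely to occur when all paths leaving $0$ are forced through a single vertex that is reached late or is badly placed. Such a vertex is a {\bf space-time cut-point}.

\subsection{Main results}
For an integer $t$ and $a\in\Z^d$, define the ball and the sphere
\[
\rB_t(a):=\{v:\cD(a,v)\le t\},\qquad \rS_t(a):=\{v:\cD(a,v)=t\},
\]
and write $\rS_t:=\rS_t(0)$. Let $\Lambda_s(x):=x+[-s,s]^d$ and $\alpha:=1-\frac1{6d}$. As in \cite{DN}, for $s\ge0$ and $x\in\R^d$ we set
\[
\cA_{s,x}(n):=\{\exists t\ge sn\quad\exists w\in\Lambda_{n^\alpha}(nx):\ \rS_t=\{w\}\}.
\]

\begin{thm}[Rate function for cut-points]\label{thm:I}
The limit
\[
I(s,x):=\lim_{n\to\infty}-\frac1n\log\P(\cA_{s,x}(n))
\]
exists and is finite, and the convergence is locally uniform on $[0,\infty)\times\R^d$. The function $I$ is continuous, convex, positively homogeneous, and even in $x$. Moreover, $\kappa:=I(1,0)$ is positive and
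\begin{equation}\label{eq:Ilower}
I(s,x)\ge\kappa\max(s,\|x\|_1).
\end{equation}
\end{thm}

For $x\in\R^d\setminus\{0\}$ and $\xi\geq0$, let
\begin{equation}\label{eq:J}
J_x(\xi):=\inf\{I(s,y):\ s\ge0,\ y\in\R^d,\ s+\mu(y-x)\ge(1+\xi)\mu(x)\},
\end{equation}
and
\begin{equation}\label{eq:xi0}
\xi_0(x):=\sup\{\xi\geq 0:\ J_x(\xi)<\kappa\|x\|_1/2\}.
\end{equation}

\begin{prop}\label{prop:J}
The function $J_x$ is non-decreasing, continuous, and positive on $(0,\infty)$. Moreover, $\xi_0(x)\ge\|x\|_1/(2\mu(x))>0$.
\end{prop}

We can now state the main theorem.

\begin{thm}\label{thm:main}
For every $x\in\R^d\setminus\{0\}$ and every $\xi\in(0,\xi_0(x))$,
\[
\lim_{n\to\infty}\frac1n\log\P\big((1+\xi)\mu(x)n<\cD(0,nx)<\infty\big)=-J_x(\xi).
\]
\end{thm}

\begin{rem}
These statements contain Theorem~1.1, Proposition~1.2 and Theorem~1.3 of \cite{DN}. By \eqref{eq:Ilower} and homogeneity, $\kappa\|x\|_1/2$ is the infimum of $I(s,y)$ over $s\ge\|x\|_1/2$ and $y\in\R^d$. Hence for $x=\be_1$, the direction in which the proof of \cite{DN} is written, \eqref{eq:xi0} is exactly their threshold. As in \cite{DN}, the restriction on $\xi$ keeps the two endpoints from interacting. We make no claim for larger $\xi$ or for $d=2$.
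\end{rem}

\subsection{Related work}
\subsubsection{Large deviations for the chemical distance}
Antal and Pisztora \cite{AP} proved that $\P(\cU_n)$ decays exponentially when $\xi$ is large. Garet and Marchand \cite{GM07} extended this to all $\xi>0$ and to the lower tail. These bounds and two classical estimates on clusters are our only quantitative inputs from percolation. They are stated in Section~\ref{sec:prelim}.

\subsubsection{Upper tails in first-passage percolation}
For bounded weights the upper tail has speed $n^d$, and Basu, Ganguly and Sly \cite{BGS} proved the existence of a rate function under a regularity assumption. For weights with suitable unbounded tails, Cosco and Nakajima \cite{CN} showed that the deviation is created near the endpoints. Recent results on upper tail rates in related models include \cite{Verges,CKN}.

\subsubsection{The proof of Dembin and Nakajima}
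No result of \cite{DN} is used below, but we keep its general plan: an approximate subadditivity for cut-points, followed by the creation of a cut-point near each endpoint. We also borrow several of its devices. These are renormalization at scale $\log^2n$, cutting a ball along a small sphere, separating two balls by a small translation, and joining them through a free line.

The main difference is the construction of the free line. In \cite{DN} it is obtained by moving half-spaces or quadrants of the configuration apart and resampling the gap. This requires two separate constructions and a long verification that no shortcut appears. Here we edit only the geodesic, and the absence of shortcuts takes a few lines (Lemma~\ref{lem:reroute}). In addition, one averaging argument over straight segments (Lemma~\ref{lem:exposed}) replaces the estimates on exterior boundaries, the projection lemmas and the construction of disjoint segments in \cite{DN}.

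\subsubsection{Other sources}
The move that we use to displace the end of a path is the rotation of P\'osa \cite{Posa}, known in polymer simulations as the backbite move \cite{Mansfield}. Rerouting a path inside a region is a familiar technique; see for instance \cite{Kesten,DST}. Averaging over straight segments is an instance of the method of random paths \cite[Section~2.5]{LP}.

\subsection{Sketch of the proofs}
\subsubsection{Sketch of the proof of Theorem~\ref{thm:I}}
Outside an event of superexponentially small probability, at most $n^{1+o(1)}$ vertices have an atypical neighbourhood. We call a vertex \emph{exposed} if most rays from it avoid these vertices. A ball that ends at a cut-point is essentially a finite cluster, so it has no exposed vertex. A first moment computation then shows that most of its spheres are small. After closing $o(n)$ edges, the ball becomes a \emph{thread}, that is, a geodesic with small pieces attached.

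Any self-avoiding path that differs from a thread in few edges can be made a thread at a small cost. The problem is thus reduced to one about paths: we must make the end of a path of length $O(n)$ accessible by changing few edges. We push the end by P\'osa rotations into a slab that the path visits only $O(n^{1/3})$ times, and we redraw these visits so as to leave a way out. This changes $O(n^{2/3})$ edges. Two threads can then be concatenated, which gives subadditivity.

\subsubsection{Sketch of the proof of Theorem~\ref{thm:main}}
For the lower bound, we free the end of a thread and attach it to a typical open path leading to $nx$. For the upper bound, we grow the balls around $0$ and $nx$ until each contains an exposed vertex. Two exposed vertices are joined at the typical speed, so the delay was created inside the balls. Both balls can be turned into threads, and the subadditivity of $I$ finishes the proof.

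\subsection{Notations and terminologies}\label{sec:notation}\leavevmode

\noindent\textit{Geometry.} We write $\|\cdot\|$ for the $\ell_\infty$ norm, $\be_1,\dots,\be_d$ for the canonical basis, and $\Lambda_s:=\Lambda_s(0)$. Distances are $\ell_\infty$ distances unless stated otherwise. For $u\in\Z^d$, let $\rH(u):=\{v\in\Z^d:v_1=u_1\}$. An edge {\bf touches} a set if one of its endpoints belongs to the set.

\noindent\textit{Paths.} All paths are self-avoiding nearest-neighbour paths. The length $|\gamma|$ is the number of edges of $\gamma$, and $\gamma\triangle\gamma'$ is the symmetric difference of the edge sets. Given a path $\gamma$, to {\bf seal} a vertex is to close every edge at that vertex that does not belong to $\gamma$.

\noindent\textit{Constants.} We fix $K\ge1$ and $\ep\in(0,1/2)$, both arbitrary. The positive constants $C,c$, and those implicit in $O(\cdot)$, may change from line to line. They may depend on $d,p,K$, but not on $\ep$. The integer $n$ is assumed large in terms of all fixed parameters. Error terms are uniform in the vertices, times and configurations involved.

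\noindent\textit{Scales.} We set
\[
N:=\lceil\log^2n\rceil,\qquad h:=\lfloor n^{1/(24d)}\rfloor,\qquad \ell:=h^2,\qquad r:=n^\alpha,\qquad\beta:=1-\tfrac1{200d}.
\]
The exponents are chosen so that
\begin{equation}\label{eq:scales}
n^{2/3}=o(r),\qquad (n\ell)^2=o(r^d),\qquad \ell r\le nh^{-2},\qquad nh^{-1/7}\log n=o(n^\beta).
\end{equation}

\subsection{Organisation of the paper}
Section~\ref{sec:renorm} introduces exposed vertices. Theorem~\ref{thm:I} is proved in Section~\ref{sec:cut}, Proposition~\ref{prop:J} in Section~\ref{sec:J}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The appendix contains the proof of the lemma on self-avoiding paths.

\section{Renormalization}\label{sec:renorm}

\subsection{Preliminaries on percolation}\label{sec:prelim}
By \cite[Theorem~1.2]{GM07}, for each $\delta>0$ there is $c_\delta>0$ such that, for all $v\in\Z^d$ with $\|v\|$ large enough,
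\begin{equation}\label{eq:GM}
\P\big(\cD(0,v)<\infty,\ |\cD(0,v)-\mu(v)|\ge\delta\mu(v)\big)\le e^{-c_\delta\|v\|}.
\end{equation}
The estimate of Antal and Pisztora \cite[(4.49)]{AP}, in the form given in \cite[Section~2]{GM10}, reads
\begin{equation}\label{eq:AP}
\P(t<\cD(0,v)<\infty)\le Ce^{-ct}\qquad\text{for all } v\in\Z^d\text{ and }t\ge C\|v\|.
\end{equation}
Finally, finite clusters and holes are small (\cite{CCGKS,GrM}; see \cite[Section~2.2]{GM07}): for all $t>0$,
\begin{equation}\label{eq:finite}
\P(0\notin\sC_\infty,\ \cC(0)\not\subset\Lambda_t)\le Ce^{-ct},\qquad\P(\sC_\infty\cap\Lambda_t=\emptyset)\le Ce^{-ct}.
\end{equation}
The constants in \eqref{eq:AP} and \eqref{eq:finite} depend only on $d$ and $p$.

\subsection{Good vertices}
\begin{defin}\label{def:good}
A vertex $u$ is {\bf linked} if $\cC(u)\not\subset\Lambda_N(u)$. A vertex $z$ is {\bf good} if
\begin{enumerate}
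\item $\Lambda_{\ep N}(z)$ contains a linked vertex;
\item $\cD(u,v)\le\mu(u-v)+\ep N$ for all linked vertices $u,v\in\Lambda_{3N}(z)$.
\end{enumerate}
Otherwise $z$ is {\bf bad}. A segment of $\R^d$ is {\bf clear} if $\lfloor y\rfloor$ is good for each of its points $y$.
\end{defin}

Let $\cE_n$ be the event that $\Lambda_{n^2}$ contains at most $nN^{d+1}$ bad vertices.

\begin{lem}\label{lem:bad}
We have $\P(\cE_n^c)\le e^{-n\log n}$.
\end{lem}

\begin{proof}
We first show that $\P(z\text{ is bad})\le e^{-c_\ep N}$ for some $c_\ep>0$. By \eqref{eq:finite}, we may assume that $\sC_\infty$ meets $\Lambda_{\ep N}(z)$ and contains all linked vertices of $\Lambda_{3N}(z)$. Condition (2) then follows from a union bound over the pairs $u,v$. We use \eqref{eq:AP} with $t=\ep N$ if $\|u-v\|\le\ep N/C$, and \eqref{eq:GM} with $\delta=\ep/C$ otherwise.

Whether $z$ is good depends only on the edges in $\Lambda_{CN}(z)$. On $\cE_n^c$, we can greedily select $n$ bad vertices in $\Lambda_{n^2}$ for which these boxes are disjoint. Hence $\P(\cE_n^c)\le(Cn^{2d}e^{-c_\ep N})^n\le e^{-n\log n}$.
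\end{proof}

\begin{lem}\label{lem:segment}
Let $[y,y']$ be a clear segment. Then $\Lambda_N(y)$ and $\Lambda_N(y')$ contain linked vertices, and any linked vertices $u\in\Lambda_N(y)$ and $u'\in\Lambda_N(y')$ satisfy
\[
\cD(u,u')\le\mu(y-y')+C\ep\|y-y'\|+CN.
\]
\end{lem}

\begin{proof}
Divide the segment into $k:=1+\lfloor\|y-y'\|/N\rfloor$ equal parts by points $y=y^0,\dots,y^k=y'$. Choose linked vertices $u^i\in\Lambda_{\ep N}(\lfloor y^i\rfloor)\subset\Lambda_N(y^i)$. Condition (2) at $\lfloor y^i\rfloor$ gives $\cD(u^i,u^{i+1})\le\mu(y^{i+1}-y^i)+C\ep N$. It also bounds $\cD(u,u^0)$ and $\cD(u^k,u')$ by $CN$. We conclude by summing.
\end{proof}

\subsection{Exposed vertices}
In this subsection the configuration is fixed, and $Z$ is uniformly distributed on $[-1,1]^d$ under a probability measure $\bP$.

\begin{defin}
A vertex $u$ is {\bf exposed} if it is linked and
\[
\bP\big([u,u+n^{3/2}Z]\text{ is clear}\big)\ge3/4.
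\]
\end{defin}

\begin{lem}\label{lem:exposed}
On the event $\cE_n$, there is a set $X\subset\Z^d$ with $|X|\le nN^C$ such that the following holds for all $u,v\in\Lambda_{2Kn}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u$ is exposed, then $\cC(u)\not\subset\Lambda_{2Kn}$.
\item If $u$ and $v$ are exposed, then $\cD(u,v)\le\mu(u-v)+C\ep n$.
\item If $u$ is linked but not exposed, then $\sum_{z\in X}(1+\cD(u,z))^{-(d-1)}\ge N^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The segment $[u,u+n^{3/2}Z]$ is clear for some $Z$ with $\|Z\|\ge1/2$, and Lemma~\ref{lem:segment} applies to it.

(ii) Consider the three segments
\[
[u,u+rZ],\qquad[u+rZ,v+rZ],\qquad[v+rZ,v].
\]
The first and the last are each clear with probability at least $3/4$. The middle one meets a given unit cube with probability $O(n/r^d)$. It is therefore clear with probability $1-O(n^2N^{d+1}/r^d)=1-o(1)$. So all three are clear for some $Z$, and three applications of Lemma~\ref{lem:segment} give the bound.

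(iii) Let $X$ be the set of vertices within distance $2N$ of a bad vertex of $\Lambda_{n^2}$. The claim is obvious if $u\in X$, so assume that $u\notin X$. With probability at least $1/4$, the segment $[u,u+n^{3/2}Z]$ is not clear. In that case, let $y$ be its first point within distance $2$ of a bad vertex. Then $[u,y]$ is clear, and Lemma~\ref{lem:segment} provides a vertex $z\in\Lambda_N(y)$ such that
\begin{equation}\label{eq:z}
z\in X,\qquad\cD(u,z)\le C(\|u-z\|+N).
\end{equation}
For a fixed $z$ satisfying \eqref{eq:z}, the ray from $u$ in direction $Z$ meets $\Lambda_N(z)$ with probability at most
\[
C\Big(\frac N{N+\|u-z\|}\Big)^{d-1}\le\frac{CN^{d-1}}{(1+\cD(u,z))^{d-1}}.
\]
These probabilities add up to at least $1/4$, which proves (iii).
\end{proof}

\section{Space-time cut-points}\label{sec:cut}

\subsection{Rate function for cut-points}
For $t\ge0$ and $y\in\R^d$, put
\[
f_n(t,y):=-\log\P\big(\exists t'\ge t\quad\exists w\in\Lambda_r(y):\ \rS_{t'}=\{w\}\big),
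\]
so that $\P(\cA_{s,x}(n))=e^{-f_n(sn,nx)}$. There is a path from $0$ to a vertex of $\Lambda_1(y)$ whose length lies between $t$ and $C(1+t+\|y\|)$. Opening it and sealing all its vertices shows that, for all $n\ge1$,
\begin{equation}\label{eq:apriori}
f_n(t,y)\le C(1+t+\|y\|),
\end{equation}
where $C$ depends only on $d$ and $p$. The key step is the following lemma, which is proved in Section~\ref{sec:glue}.

\begin{lem}\label{lem:sub}
For $n$ large enough, all $t_1,t_2\in[0,Kn]$ and all $y_1,y_2\in\Lambda_{Kn}$,
\[
f_n(t_1+t_2,y_1+y_2)\le f_n(t_1,y_1)+f_n(t_2,y_2)+n^\beta.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Fix $(s,x)$ and let $g_n:=f_n(sn,nx)$. Since $r$ increases with $n$, the quantity $f_n(t,y)$ is non-increasing in $n$. Lemma~\ref{lem:sub} at scale $n+m$ thus gives
\[
g_{n+m}\le g_n+g_m+C(n+m)^\beta.
\]
After increasing $C$, this holds for all $n,m\ge1$. The lemma of de Bruijn and Erd\H{o}s \cite{dBE} states that $g_n/n$ converges if $g_{n+m}\le g_n+g_m+\varphi(n+m)$ for a non-decreasing function $\varphi$ with $\sum_n\varphi(n)/n^2<\infty$. Hence $I(s,x)$ exists, and it is finite by \eqref{eq:apriori}.

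As $f_n$ is non-decreasing in $t$, Lemma~\ref{lem:sub} (with $2K$) and \eqref{eq:apriori} give
\[
f_n(t,y)\le f_n(t',y')+C(1+|t-t'|+\|y-y'\|)+n^\beta
\]
for $t,t'\in[0,Kn]$ and $y,y'\in\Lambda_{Kn}$. So $I$ is Lipschitz and the convergence is locally uniform. Passing to the limit in Lemma~\ref{lem:sub}, we obtain
\begin{equation}\label{eq:Isub}
I(s+s',x+x')\le I(s,x)+I(s',x').
\end{equation}
For an integer $k\geq1$, the inequality $f_n(ksn,knx)\ge f_{kn}(ksn,knx)$ gives $I(ks,kx)\ge kI(s,x)$, and \eqref{eq:Isub} gives the converse. Homogeneity follows for rational factors, and then for all factors by continuity. With \eqref{eq:Isub}, it implies convexity.

By \eqref{eq:AP} and a union bound over $w\in\Lambda_r$, we have $\kappa>0$. By symmetry $I$ is even in $x$, so $2I(s,x)\ge I(2s,0)=2\kappa s$. Finally, if $0\le s'<\|x\|_1$, then $\cA_{s,x}(n)\subset\cA_{s',x}(n)$ for large $n$, because $\cD(0,w)\ge\|w\|_1$. This proves \eqref{eq:Ilower}.
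\end{proof}

\subsection{Resampling and threads}
A modification of a configuration is {\bf small} if it changes $O(nh^{-1/7})$ edges, all of them in $\Lambda_{n^2}$. By \eqref{eq:scales}, changing $O(\ell r)$ edges in $\Lambda_{n^2}$ is a small modification.

\begin{lem}[Finite energy]\label{lem:energy}
Suppose that each configuration of an event $E$ can be sent into an event $F$ by a small modification. Then $\P(E)\le e^{o(n^\beta)}\P(F)$.
\end{lem}

\begin{proof}
There are $n^{O(k)}$ sets of at most $k$ edges in $\Lambda_{n^2}$. Flipping the edges of one such set changes probabilities by a factor of at most $(p(1-p))^{-k}$. Take $k=O(nh^{-1/7})$ and use \eqref{eq:scales}.
\end{proof}

\begin{defin}
Let $\gamma=(\gamma_0,\dots,\gamma_t)$ be a geodesic. Its {\bf decorations} are the open clusters of its vertices in the configuration where the edges of $\gamma$ have been closed. We call $\gamma$ a {\bf thread} if each decoration has at most $\ell$ vertices. We write $\cT(t,w)$ for the event that there is a thread of length $t$ from $0$ to $w$.
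\end{defin}

The cluster of a thread of length $t$ has at most $\ell(t+1)$ vertices. Moreover,
\begin{equation}\label{eq:last}
\text{after sealing the last $\ell$ vertices of a thread, we have }\rS_t(\gamma_0)=\{\gamma_t\}.
\end{equation}
Indeed, every vertex of the cluster that is not on $\gamma$ then lies in the decoration of some $\gamma_i$ with $i\le t-\ell$. Its chemical distance to $\gamma_0$ is thus at most $i+\ell-1<t$.

\begin{lem}[Editing threads]\label{lem:reroute}
Let $\Gamma$ be a thread, or the union of two threads lying in different clusters. Let $\gamma'$ be any path with at least one edge. We can make $\gamma'$ a thread by changing at most $C\ell|\Gamma\triangle\gamma'|$ edges, all of which touch $\Gamma\cup\gamma'$. Only edges of $\gamma'$ are opened, and all vertices of $\gamma'$ outside $\Gamma$ are sealed.
\end{lem}

\begin{proof}
Mark the endpoints of the edges in $\Gamma\triangle\gamma'$. In particular, all vertices of $\gamma'$ outside $\Gamma$ are marked. Open the edges of $\gamma'$ and close those of $\Gamma\setminus\gamma'$. Then seal, with respect to $\gamma'$, each vertex of $\gamma'$ that is marked or is within $\ell$ steps along $\Gamma$ of a marked vertex. The number of changes is as claimed.

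An open edge that is not in $\gamma'$ was open before and was not in $\Gamma$. Hence each decoration of $\gamma'$ is a single vertex or is contained in an old decoration.

It remains to show that $\gamma'$ is a geodesic. Let $\eta$ be an open path that joins two distinct vertices $u,v$ of $\gamma'$ and uses no edge of $\gamma'$. Then $u$ and $v$ are not sealed, and $\eta$ lies in an old decoration. So $u$ and $v$ belong to the same old thread, and $|\eta|<\ell$. That thread was a geodesic, so its portion between $u$ and $v$ has length at most $|\eta|$. Since $u$ is not sealed, this portion has no marked vertex, and it is therefore part of $\gamma'$. Thus $\eta$ is not a shortcut.
\end{proof}

\subsection{Turning a ball into a thread}

\begin{prop}\label{prop:thin}
Assume that $\cE_n$ occurs. Let $\gamma$ be a geodesic of length $t\le Kn$ starting at $a\in\Lambda_{Kn}$, and suppose that $\rB_{t-1}(a)$ contains no exposed vertex. Then there is a small modification after which $\gamma$ is a thread and $\rS_t(a)=\{\gamma_t\}$. It only closes edges that touch the original ball $\rB_t(a)$.
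\end{prop}

\begin{proof}
All distances and spheres in this proof refer to the original configuration. For $0\le j<\lfloor t/h\rfloor$, define the shell
\[
W_j:=\{u:\ jh\le\cD(a,u)<(j+1)h\}.
\]
Call it \emph{thick} if $|W_j|>h^{7/4}$ and \emph{thin} otherwise. Let $F$ be the number of thick shells.

\smallskip
\noindent{\bf Step 1: there are few thick shells.}
Since $h^{7/4}>(2N+1)^d$, the vertices of a thick shell are linked. None of them is exposed. Averaging Lemma~\ref{lem:exposed}(iii) over a thick shell $W_j$ gives
\begin{equation}\label{eq:avg}
N^{-d}\le\sum_{z\in X}\phi_j(z),\qquad\text{where}\quad\phi_j(z):=\frac1{|W_j|}\sum_{u\in W_j}(1+\cD(u,z))^{-(d-1)}.
\end{equation}
If $z\notin\cC(a)$, then $\phi_j(z)=0$. Otherwise we use two bounds. First, $\cD(u,z)\ge\|u-z\|$, and the sum of $(1+\|u-z\|)^{-(d-1)}$ over any $M$ vertices $u$ is at most $CM^{1/d}$. Hence
\[
\phi_j(z)\le C|W_j|^{-(d-1)/d}\le Ch^{-7/6}.
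\]
Second, if $j$ differs from $\lfloor\cD(a,z)/h\rfloor$ by $m+1\ge2$, then $\cD(u,z)\ge mh$ for all $u\in W_j$, so that $\phi_j(z)\le(mh)^{-2}$. The second bound covers all but three values of $j$. Therefore the sum of $\phi_j(z)$ over the thick shells is at most $Ch^{-7/6}$. Summing \eqref{eq:avg} over the thick shells yields
\[
F\le CN^d|X|h^{-7/6}\le nN^Ch^{-7/6}.
\]

\smallskip
\noindent{\bf Step 2: sealing.}
Each thin shell contains a sphere with at most $h^{3/4}$ vertices. Choose one such sphere in each thin shell, and seal all its vertices. Also seal every vertex of $\gamma$, except those lying in a shell $W_j$ for which $W_{j-1},W_j,W_{j+1}$ are all defined and thin. The number of sealed vertices is
\[
O\big(nh^{-1/4}+h(F+1)\big)=O(nh^{-1/7}).
\]
The path $\gamma$ is still a geodesic. Consider the decoration of an unsealed vertex of $\gamma$ in $W_j$. It contains no sealed vertex, and $\cD(a,\cdot)$ changes by at most one along an open edge. So this decoration lies between the spheres chosen in $W_{j-1}$ and $W_{j+1}$, and it has at most $3h^{7/4}\le\ell$ vertices. Thus $\gamma$ is a thread, and we finish with \eqref{eq:last}.
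\end{proof}

\begin{cor}\label{cor:thread}
For $t\in[0,Kn]$ and $y\in\Lambda_{Kn}$, there are an integer $t'\in[t,Cn]$ and a vertex $w\in\Lambda_r(y)$ such that
\[
\P(\cT(t',w))\ge e^{-f_n(t,y)-o(n^\beta)}.
\]
\end{cor}

\begin{proof}
We take $\ep=1/4$. By \eqref{eq:apriori}, $f_n(t,y)\le Cn$. By \eqref{eq:AP}, there is thus a constant $K'\geq K$ such that the times $t'>K'n$ contribute at most half of the probability defining $f_n(t,y)$. By the pigeon-hole principle, there are $t'\in[t,K'n]$ and $w\in\Lambda_r(y)$ with
\[
\P(\rS_{t'}=\{w\})\ge n^{-C}e^{-f_n(t,y)}.
\]
On this event, seal $w$ with respect to a geodesic from $0$ to $w$. The resulting configuration belongs to
\[
E:=\{\cD(0,w)=t',\ \cC(0)\subset\Lambda_{K'n}\}.
\]
Lemmas~\ref{lem:energy} and~\ref{lem:bad} give $\P(E\cap\cE_n)\ge e^{-f_n(t,y)-o(n^\beta)}$. On $E\cap\cE_n$, the cluster $\cC(0)$ has no exposed vertex, by Lemma~\ref{lem:exposed}(i). We conclude by Proposition~\ref{prop:thin}, applied with $K'$, and Lemma~\ref{lem:energy}.
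\end{proof}

\subsection{Freeing the end of a path}
The next lemma is deterministic. Its proof is given in the appendix.

\begin{lem}\label{lem:free}
Let $k\geq1$ be an integer, and let $\gamma$ be a path from $a$ to $w$ with at most $k^3$ vertices. There is a path $\hat\gamma$ from $a$ to some vertex $u$ such that, with $C$ depending only on $d$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\gamma\triangle\hat\gamma|\le Ck^2$ and $\|u-w\|\le Ck^2$;
\item $\hat\gamma$ contains none of the vertices $u+j\be_2$, $j\ge1$;
\item $\hat\gamma$ has at most $Ck^2$ vertices in $\rH(u)$.
\end{enumerate}
\end{lem}

We apply it to paths of length $O(n)$, so that $k^2=O(n^{2/3})$. Properties (ii) and (iii) allow the new end to reach most nearby vertices, as we now show. The {\bf staircase} from $u$ to $q$ is the shortest lattice path that adjusts the coordinates one after the other, in the order $2,3,\dots,d,1$. Put
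\[
\rR(u):=\{u+j\be_2:\ 1\le j\le10r\}.
\]

\begin{lem}\label{lem:stair}
Let $u\in\Z^d$ and $Y\subset\Z^d$ satisfy $|Y|\le Cn$, $Y\cap\rR(u)=\emptyset$ and $|Y\cap\rH(u)|\le Cn^{2/3}$. Let $Q$ be an axis-parallel cube of side $r$ whose points $q$ satisfy $1\le q_2-u_2\le10r$. Then the staircase from $u$ to $q$ avoids $Y\setminus\{u\}$ for all but a proportion $o(1)$ of the vertices $q\in Q$.
\end{lem}

\begin{proof}
The first leg lies in $\{u\}\cup\rR(u)$. The intermediate legs lie in $\{v\in\rH(u):v_2=q_2\}$, which meets $Y$ for only $O(n^{2/3})=o(r)$ values of $q_2$. The last leg lies on the line through $q$ parallel to $\be_1$, which meets $Y$ for only $O(n)=o(r^{d-1})$ values of $(q_2,\dots,q_d)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sub}}\label{sec:glue}
For $i=1,2$, let $t_i'$ and $w_i$ be given by Corollary~\ref{cor:thread} for $(t_i,y_i)$. We regard clusters as graphs. Then $\cT(t_i',w_i)$ is a disjoint union of events $\{\cC(0)=G_i\}$, where $G_i$ has $O(n\ell)$ vertices and contains a thread $\gamma^i$ of length $t_i'$ from $0$ to $w_i$.

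Fix such a pair $(G_1,G_2)$. Apply Lemma~\ref{lem:free} to $\gamma^1$ and to the reversal of $\gamma^2$. We obtain a path $\hat\gamma^1$ from $0$ to $u$ and a path $\hat\gamma^2$ from $w_2$ to $v$, where $\|u-w_1\|$ and $\|v\|$ are $O(n^{2/3})$.

\smallskip
\noindent{\bf Step 1: choice of a translation.}
There is a vertex $z\in\Lambda_r(y_1+y_2-w_2)$ such that
\begin{enumerate}[label=(\alph*)]
\item the sets $G_1\cup\hat\gamma^1\cup\rR(u)$ and $z+(G_2\cup\hat\gamma^2\cup\rR(v))$ are at distance at least $2$;
\item the hyperplanes $\rH(u)$ and $\rH(z+v)$ are distinct, the first contains at most $n^{2/3}$ vertices of $z+\hat\gamma^2$, and the second contains at most $n^{2/3}$ vertices of $\hat\gamma^1$.
\end{enumerate}
Indeed, (a) excludes $O((n\ell)^2)=o(r^d)$ vertices $z$, and (b) excludes $O(n^{1/3})=o(r)$ values of the first coordinate of $z$. Fix such a vertex $z=z(G_1,G_2)$. We have $\|z-w_1\|\le3r$, and hence $\|z+v-u\|\le4r$.

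\smallskip
\noindent{\bf Step 2: concatenation.}
Lemma~\ref{lem:stair} applies to both $u$ and $z+v$, with $Y=\hat\gamma^1\cup(z+\hat\gamma^2)$ and $Q=u+[5r,6r]^d$. So there is a vertex $q\in Q$ such that the staircases from $u$ and from $z+v$ to $q$ meet $Y$ only at their starting points. They lie in distinct parallel hyperplanes until they reach the line through $q$ parallel to $\be_1$. Their union therefore contains a path from $u$ to $z+v$ of length between $r$ and $Cr$.

Insert this path between $\hat\gamma^1$ and the reversal of $z+\hat\gamma^2$. We obtain a path $\gamma'$ from $0$ to $z+w_2\in\Lambda_r(y_1+y_2)$. It differs from $\gamma^1\cup(z+\gamma^2)$ in $O(r)$ edges, and
\[
|\gamma'|\ge t_1'+t_2'-O(n^{2/3})+r\ge t_1+t_2.
\]

\smallskip
\noindent{\bf Step 3: probabilities.}
Let $E(G_1,G_2):=\{\cC(0)=G_1,\ \cC(z)=z+G_2\}$. By (a), no edge touches both graphs, so
\[
\P(E(G_1,G_2))=\P(\cC(0)=G_1)\,\P(\cC(0)=G_2).
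\]
A configuration belongs to at most one of these events for each value of $z$. Hence their union $E$ satisfies
\[
\P(E)\ge cr^{-d}\,\P(\cT(t_1',w_1))\,\P(\cT(t_2',w_2))\ge e^{-f_n(t_1,y_1)-f_n(t_2,y_2)-o(n^\beta)}.
\]
On $E(G_1,G_2)$, Lemma~\ref{lem:reroute} and \eqref{eq:last} give a small modification after which $\rS_{|\gamma'|}=\{z+w_2\}$. By Lemma~\ref{lem:energy}, $\P(E)\le e^{-f_n(t_1+t_2,y_1+y_2)+o(n^\beta)}$. The two bounds prove the lemma.\qed

\section{Properties of $J_x$}\label{sec:J}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
Monotonicity is clear. If $(s,y)$ is admissible in \eqref{eq:J} for $\xi$, then $(s+\delta\mu(x),y)$ is admissible for $\xi+\delta$. By \eqref{eq:Isub}, for $\xi,\delta\ge0$,
\[
J_x(\xi)\le J_x(\xi+\delta)\le J_x(\xi)+\kappa\mu(x)\delta.
\]
This gives continuity. Since $J_x(0)=0$, it also gives $J_x(\xi)\le\kappa\mu(x)\xi$, and hence the bound on $\xi_0(x)$. Finally, an admissible pair satisfies $s+\mu(y)\ge\xi\mu(x)$, so $J_x(\xi)\ge c\,\xi\mu(x)$ by \eqref{eq:Ilower}.
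\end{proof}

\section{Rate function for the upper tail (Theorem~\ref{thm:main})}\label{sec:main}

Fix $x\in\R^d\setminus\{0\}$ and $\xi\in(0,\xi_0(x))$, so that
\begin{equation}\label{eq:range}
J_x(\xi)<\kappa\|x\|_1/2.
\end{equation}
Put $b:=\lfloor nx\rfloor$ and $K:=\|x\|_1+1$. The theorem is the combination of the next two propositions.

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
We have $\liminf_{n\to\infty}\frac1n\log\P(\cU_n)\ge-J_x(\xi)$.
\end{prop}

\begin{proof}
Let $s\ge0$, $y\in\R^d$ and $\delta>0$ satisfy
\[
s+\mu(y-x)-2\delta>(1+\xi)\mu(x),\qquad I(s,y)<\kappa\|x\|_1/2.
\]
By \eqref{eq:range} and the continuity of $I$, we can take $I(s,y)$ arbitrarily close to $J_x(\xi)$. It thus suffices to prove that $\P(\cU_n)\ge e^{-nI(s,y)-o(n)}$. Note that $s$ and $\|y\|_1$ are smaller than $\|x\|_1/2$, by \eqref{eq:Ilower}.

Corollary~\ref{cor:thread} provides $t\in[sn,Cn]$ and $w\in\Lambda_r(ny)$ such that
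\begin{equation}\label{eq:Tlower}
\P(\cT(t,w))\ge e^{-nI(s,y)-o(n)}.
\end{equation}
For large $n$ we have $t\le\|x\|_1n/2$. Otherwise, \eqref{eq:last} and Lemma~\ref{lem:energy} would bound the left side of \eqref{eq:Tlower} by $e^{o(n)}\P(\cA_{\|x\|_1/2,y}(n))\le e^{-\kappa\|x\|_1n/2+o(n)}$, a contradiction.

Condition on $\cC(0)=G$, where $G$ contains a thread $\gamma$ of length $t$ from $0$ to $w$. We realize the conditional law by using an unconditioned configuration $\omega'$ on the edges that do not touch $G$. Let $\hat\gamma$ and its end $u$ be given by Lemma~\ref{lem:free}.

\smallskip
\noindent{\bf Step 1: a typical path towards $b$.}
Let $Z$ be uniform on $[r,2r]^d\cap\Z^d$ and independent of $\omega'$. Put $\theta:=\P(0\in\sC_\infty)$. We claim that the following three events occur together with probability at least $\theta^2/2$:
\begin{enumerate}[label=(\alph*)]
\item the staircase from $u$ to $u+Z$ meets $\hat\gamma$ only at $u$;
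\item there is an $\omega'$-open path $\pi$ from $u+Z$ to $b+Z$ that avoids $G\cup\hat\gamma$;
\item every $\omega'$-open path from $\Lambda_{4r}(ny)$ to $\Lambda_{4r}(nx)$ has length at least $(\mu(y-x)-\delta)n$.
\end{enumerate}
The event (a) has probability $1-o(1)$ by Lemma~\ref{lem:stair}. So does (c), by \eqref{eq:GM} and a union bound. For (b), write $\omega'$ as the translate by $Z$ of a configuration $\omega''$, which is independent of $Z$. By the Harris--FKG inequality, the uniqueness of $\sC_\infty$ and \eqref{eq:AP}, with probability at least $\theta^2-o(1)$ there is an $\omega''$-open path of length $O(n)$ from $u$ to $b$. Given this path, its translate by $Z$ meets $G\cup\hat\gamma$ with probability $O(n^2\ell/r^d)=o(1)$. This proves the claim.

\smallskip
\noindent{\bf Step 2: attaching the thread.}
Assume (a), (b) and (c). Extend $\hat\gamma$ along the staircase up to the first vertex $u'$ that lies on $\pi$, and call the resulting path $\gamma'$. Then $u'\in\Lambda_{4r}(ny)$ and $|\gamma\triangle\gamma'|=O(r)$. Make $\gamma'$ a thread by Lemma~\ref{lem:reroute}. Then reopen the edge $e$ by which $\pi$ leaves $u'$ towards $b+Z$, and open a shortest lattice path from $b+Z$ to $b$. Altogether this is a small modification.

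The last path lies in $\Lambda_{4r}(nx)$. This box is far from $G\cup\gamma'$, whose vertices have $\ell_1$ norm at most $\|x\|_1n/2+O(r)$. The part of $\pi$ after $u'$ avoids $G\cup\gamma'$ and is open, so $\cD(0,b)<\infty$.

Moreover, $e$ is the only open edge with exactly one endpoint in $G\cup\gamma'$. Indeed, $G$ was a cluster, and the vertices of $\gamma'$ outside $G$ were sealed. A geodesic from $0$ to $b$ therefore first goes to $u'$ inside $G\cup\gamma'$, which takes at least $|\gamma'|\ge sn-O(n^{2/3})$ steps. It then crosses $e$, and it uses only $\omega'$-open edges until it reaches $\Lambda_{4r}(nx)$. By (c),
\[
\cD(0,b)\ge(s+\mu(y-x)-2\delta)n>(1+\xi)\mu(x)n.
\]

Summing over $G$, we see that the configurations that can be sent into $\cU_n$ by a small modification have probability at least $\frac12\theta^2\,\P(\cT(t,w))$. We conclude by Lemma~\ref{lem:energy} and \eqref{eq:Tlower}.
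\end{proof}

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
We have $\limsup_{n\to\infty}\frac1n\log\P(\cU_n)\le-J_x(\xi)$.
\end{prop}

\begin{proof}
Let $\ep\in(0,1/2)$. By Lemma~\ref{lem:bad}, it suffices to bound $\P(\cU_n\cap\cE_n)$. Theorem~\ref{thm:I} gives, uniformly in $t\le Kn$ and $w\in\Lambda_{Kn}$,
\begin{equation}\label{eq:point}
\P(\rS_t=\{w\})\le e^{-nI(t/n,w/n)+o(n)}.
\end{equation}
Put $\rho:=\lfloor\|b\|_1/2\rfloor-1$, so that no edge touches both of the $\ell_1$ balls of radius $\rho$ around $0$ and $b$. We split $\cU_n\cap\cE_n$ into two cases.

\smallskip
\noindent{\bf Case 1.} Suppose that $\rB_\rho(a)$ contains no exposed vertex, for some $a\in\{0,b\}$. Since $0$ and $b$ are connected, there is a geodesic of length $\rho$ starting at $a$. By Proposition~\ref{prop:thin}, a small modification makes $\rS_\rho(a)$ a single vertex. By Lemma~\ref{lem:energy}, \eqref{eq:point} and \eqref{eq:Ilower}, this case has probability at most $e^{-\kappa\|x\|_1n/2+o(n)}$.

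\smallskip
\noindent{\bf Case 2.} Suppose that both balls contain exposed vertices. Let $u$ and $v$ be exposed vertices that minimize $t:=\cD(0,u)$ and $t':=\cD(b,v)$, respectively. Then $t,t'\le\rho$. By Lemma~\ref{lem:exposed}(ii),
\[
(1+\xi)\mu(x)n<\cD(0,b)\le t+t'+\mu(u-v)+C\ep n.
\]
Set $s:=(t+t')/n$ and $y:=(u-v+b)/n$. The last inequality shows that $(s+C\ep,y)$ is admissible in \eqref{eq:J}, after increasing $C$. Since $I$ is subadditive and even in its second variable,
\begin{equation}\label{eq:merge}
I\Big(\frac tn,\frac un\Big)+I\Big(\frac{t'}n,\frac{v-b}n\Big)\ge I(s,y)\ge J_x(\xi)-C\ep.
\end{equation}
Apply Proposition~\ref{prop:thin} to a geodesic from $0$ to $u$ and to a geodesic from $b$ to $v$. By the choice of $\rho$, the two modifications do not interfere. Together they send the configuration into
\[
\{\rS_t(0)=\{u\}\}\cap\{\rS_{t'}(b)=\{v\}\}.
\]
These two events are independent, as they depend on the edges of disjoint $\ell_1$ balls. There are polynomially many choices of $(t,t',u,v)$. By Lemma~\ref{lem:energy}, \eqref{eq:point} and \eqref{eq:merge}, this case has probability at most $e^{-n(J_x(\xi)-C\ep)+o(n)}$.

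\smallskip
Combining the two cases, using \eqref{eq:range} and letting $\ep\to0$ gives the result.
\end{proof}

\appendix
\section{A combinatorial lemma}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
We push the end of $\gamma$ into a slab that the path rarely visits, and then redraw the path inside this slab.

\smallskip
\noindent{\bf Step 1: choosing the slab.}
Take $j$ uniformly in $\{w_1+1,\dots,w_1+100k^2\}$, and let
\[
\Sigma:=\{v\in\Z^d:\ j\le v_1\le j+6k\}.
\]
For $0\le i\le6k$, we call $\{v:v_1=j+i\}$ the \emph{layer} $i$. Layers $0$ and $6k$ are the \emph{faces} of $\Sigma$. The expected number of vertices of $\gamma$ is at most $k/50$ on the faces and at most $7k^2/100$ in $\Sigma$. The probability that $a\in\Sigma$ is at most $7/100$. By Markov's inequality, we can fix $j$ so that $a\notin\Sigma$, and $\gamma$ has fewer than $k$ vertices on the faces and fewer than $k^2$ vertices in $\Sigma$.

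\smallskip
\noindent{\bf Step 2: pushing the end into the slab.}
Let $(\gamma_0,\dots,\gamma_t)$ be the current path. As long as the first coordinate of $\gamma_t$ is smaller than $j$, put $v:=\gamma_t+\be_1$ and make the following move.
\begin{itemize}
\item[-] If $v$ is not on the path, append it.
\item[-] If $v=\gamma_{t-1}$, delete $\gamma_t$.
\item[-] If $v=\gamma_i$ with $i<t-1$, replace the path by its P\'osa rotation
\[
(\gamma_0,\dots,\gamma_i,\gamma_t,\gamma_{t-1},\dots,\gamma_{i+1}).
\]
\end{itemize}
In each case, the new end is $v$ or a neighbour of $v$ other than $\gamma_t$. Its first coordinate has therefore increased by $1$ or $2$. A move changes at most two edges and displaces the end by at most $2$. After at most $100k^2$ moves, the end lies in $\Sigma$.

The only way a vertex is added is by becoming the new end, so only the last move can add a vertex in $\Sigma$. The path now has at most $k$ vertices on the faces and at most $k^2$ vertices in $\Sigma$.

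\smallskip
\noindent{\bf Step 3: disjoint hooks.}
A \emph{visit} is a maximal subpath contained in $\Sigma$. Each visit starts on a face, and each visit except the last also finishes on a face. These entry and exit vertices are all distinct, because a vertex of a face has only one neighbour outside $\Sigma$. Call them \emph{terminals}, and list them as $p^1,\dots,p^q$, with $q\le k$, in non-increasing order of their second coordinate.

The \emph{hook} of $p^i$ consists of the segment of $2i$ steps that goes from $p^i$ into $\Sigma$ parallel to $\be_1$, followed by the half-line in direction $+\be_2$. The half-lines lie in distinct even layers, none of which is a face.

The hooks are pairwise disjoint. Indeed, hooks that start from opposite faces lie in different thirds of $\Sigma$. For two hooks from the same face, the only possible intersection is between the half-line of $p^i$ and the segment of some $p^{i'}$ with $i'>i$. This would force $p^{i'}=p^i+m\be_2$ with $m\ge1$, which the ordering excludes.

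\smallskip
\noindent{\bf Step 4: redrawing the visits.}
To each visit except the last, with terminals $p^i$ and $p^{i'}$, assign an integer height $m$ such that
\[
1\le m-\max(p^i_2,p^{i'}_2)\le2k.
\]
We choose these heights distinct from each other and from the second coordinates of all terminals. This is possible because fewer than $2k$ values are forbidden at each choice.

The hyperplane $\Pi:=\{v:v_2=m\}$ meets the hooks in at most $k$ vertices, all in even layers. Two of these vertices, say $z$ and $z'$, belong to the hooks of $p^i$ and $p^{i'}$. We join them inside $\Pi\cap\Sigma$ as follows. From $z$, step into an adjacent odd layer. Walk at most $k$ steps in direction $\be_3$, to a line parallel to $\be_1$ that meets no hook. Follow this line to an odd layer adjacent to $z'$. Walk within that layer to the neighbour of $z'$, and step to $z'$. After erasing loops, we get a path that meets the hooks only at $z$ and $z'$.

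Replace the visit by the hook of $p^i$ up to $z$, this path, and the hook of $p^{i'}$ back from $z'$. The new visit has the same terminals, and its length is at most $C(k+\|p^i-p^{i'}\|_1)$. Finally, replace the last visit by the initial segment of the hook of its terminal, and let $u$ be the end of this segment.

The new visits are pairwise disjoint, because the hooks are disjoint and the heights are distinct. We have thus obtained a path $\hat\gamma$ from $a$ to $u$. There are at most $k$ visits, and $\|p^i-p^{i'}\|_1$ is at most the length of the old visit. Hence the new visits have $O(k^2)$ vertices in total. Together with Step~2, this gives $|\gamma\triangle\hat\gamma|\le Ck^2$. The vertex $u$ is within $2k$ of the old last visit, so $\|u-w\|\le Ck^2$, and (i) holds. Property (ii) holds because the half-line of the last hook is unused. Property (iii) holds because $\rH(u)\subset\Sigma$.
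\end{proof}

\end{document}
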